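\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[DNLS on the half-line]{The derivative nonlinear Schr\"odinger equation on the half-line blows up in only one direction of time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q55; Secondary 35A01, 35B44}
\keywords{Derivative nonlinear Schr\"odinger equation, half-line, global well-posedness, energy space}

\maketitle

\begin{abstract}\noindent
We consider the derivative nonlinear Schr\"odinger equation on the half-line with the Dirichlet condition, for which Wu proved blow-up forward in time. We prove that backward in time every solution in the energy space is global and uniformly bounded, with no restriction on the mass. Forward in time, we prove that the $\dot H^1$-norm is comparable to its initial value plus the momentum supplied by the boundary, so that every blow-up solution becomes singular at the boundary.
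\end{abstract}

\section{Introduction}

This paper concerns the Dirichlet problem for the derivative nonlinear Schr\"odinger equation (DNLS) on $\R^+=(0,\infty)$:
\begin{equation}\label{DNLS}
\left\{\aligned
&i\partial_tu+\partial_x^2u=i\partial_x(|u|^2u),\qquad t\in\R,\ x>0,\\
&u(t,0)=0,\qquad u(0)=u_0\in H^1_0(\R^+).
\endaligned\right.
\end{equation}
The equation is a model for Alfv\'en waves in a plasma \cite{Mj}, and it is $L^2$-critical. Solutions of \eqref{DNLS} conserve the mass $\|u\|_{L^2}^2$ and the energy
\[
E_D(u)=\int\Big(|u_x|^2+\frac32|u|^2\Im(u\bar u_x)+\frac12|u|^6\Big)dx.
\]
The momentum $P_D(u)=\Im\int\bar uu_x\,dx-\frac12\int|u|^4dx$ is not conserved. For $H^2$-solutions,
\begin{equation}\label{Pmono}
\frac{d}{dt}P_D(u(t))=|u_x(t,0)|^2.
\end{equation}

On the whole line, global well-posedness is now well understood. Hayashi and Ozawa \cite{HO} proved it in $H^1$ for mass below $2\pi$. Wu \cite{Wu1,Wu2} brought in the momentum and raised the bound to $4\pi$. The restriction on the mass was removed by Jenkins, Liu, Perry and Sulem \cite{JLPS} in a weighted space, by Bahouri and Perelman \cite{BP1} in $H^{1/2}$, and by Harrop-Griffiths, Killip, Ntekoume and Vi\c san \cite{HKV,HKNV} in $L^2$. See \cite{BP2} for the circle. These large data results all use that the spectrum of the Lax operator \cite{KN} is conserved.

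On the half-line the spectrum is not conserved, and global existence fails. Wu \cite{Wu1} proved that solutions of \eqref{DNLS} with $u_0\in H^2$, $xu_0\in L^2$ and $E_D(u_0)<0$ blow up at a finite positive time. Such data exist at every mass above $2\pi$. See also \cite{Tan} for bounded intervals. Local well-posedness, and global well-posedness under a smallness condition, are proved in \cite{EGT,MHO}. Lenells \cite{Le} gave a Riemann--Hilbert representation of solutions, assuming that they exist.

Reversing time in DNLS also reflects space, so Wu's theorem says nothing about $t<0$. In that direction \eqref{Pmono} bounds the momentum from above, and the argument of \cite{Wu2} applies when the mass is below $4\pi$. To our knowledge, it was not known whether larger solutions can blow up. Our main result is that they cannot.

\begin{thm}\label{thm:main}
For every $M>0$ there is a constant $C(M)$ with the following property. If $u_0\in H^1_0(\R^+)$ and $\|u_0\|_{L^2}^2\le M$, then the solution of \eqref{DNLS} exists for all $t\le0$, and
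\[
\sup_{t\le0}\|u_x(t)\|_{L^2}\le C(M)\|\partial_xu_0\|_{L^2}.
\]
\end{thm}

Thus every solution has a lifespan of the form $(-\infty,T_+)$. Equivalently, the Dirichlet problem on $(-\infty,0)$ is globally well-posed forward in time for all data in the energy space. Our second result locates the blow-up in the other direction, again for arbitrary mass.

\begin{thm}\label{thm:second}
Let $u_0$ be as above. There is $C=C(M)$ such that, for $0\le t<T_+$,
\[
C^{-1}\|u_x(t)\|_{L^2}\le\|\partial_xu_0\|_{L^2}+P_D(u(t))-P_D(u_0)\le C\|u_x(t)\|_{L^2}.
\]
If $T_+<\infty$, then $P_D(u(t))\to\infty$ as $t\to T_+$, and
\[
\sup_{0\le t<T_+}\|u_x(t)\|_{L^2(0,\epsilon)}=\infty\qquad\text{for every }\epsilon>0.
\]
\end{thm}

The constant $C(M)$ is not explicit. We do not treat nonzero boundary values, and we do not determine the rate of forward blow-up.

Let us explain the argument. After complex conjugation and time reversal, the boundary feeds the momentum by a nondecreasing amount $G(t)$. We bound $G$ in three steps.

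First, the $\dot H^1$-norm is controlled by $G$. Here we count the zeros of a Jost function by following its argument along a ray, and we look for a gap in the frequency distribution. These ideas come from \cite{BP1} and \cite{HKV}. The conservation of the spectrum is replaced by Lemma \ref{lem:nozero}, which shows that the boundary cannot create eigenvalues in a certain sector at scales larger than $G$.

Second, $G$ cannot keep growing at the self-similar rate, because a large positive momentum carries mass away from the boundary. So there are slow stages, and during a slow stage the boundary is almost inactive for a long time.

Third, at such a time the momentum is large and the energy is negligible. The trace formulas then force the presence of a soliton which moves away from the boundary and has mass greater than $2\pi$. We show that it survives the next stages. Since the mass is finite, this can happen only a bounded number of times.

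\section{The proof of Theorem \ref{thm:main}}

\subsection{Reduction}
Set $q(t,x)=\overline{u(-t,x)}$. Then
\begin{equation}\label{q}
\partial_tq=i\partial_x^2q-\partial_x(|q|^2q),\qquad q(t,0)=0,
\end{equation}
and we have to bound $q$ for $t\ge0$. We extend functions on $\R^+$ by zero, write $\|\cdot\|_p$ for the $L^p$-norm, and use the unitary Fourier transform. From now on \emph{all functions have mass at most $M$, and the constants $C,c>0$ depend only on $M$}. Define
\[
\rho=|q|^2,\qquad p=\Im(\bar qq_x)+\tfrac12\rho^2,\qquad e=|q_x|^2+\tfrac32\rho\Im(\bar qq_x)+\tfrac12\rho^3,
\]
and let $M(q),P(q),E(q)$ be their integrals. Thus $P(q(t))=-P_D(u(-t))$ and $E(q(t))=E_D(u_0)$. The Gagliardo--Nirenberg inequalities
\[
\|q\|_\infty^2\le\|q\|_2\|q_x\|_2,\qquad\|q\|_6^3\le\|q\|_2^2\|q_x\|_2
\]
give
\begin{equation}\label{pe}
\|p\|_1\le C\|q_x\|_2,\qquad\|e\|_1\le C\|q_x\|_2^2.
\end{equation}
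With $v=q\exp(\frac{3i}4\int_0^x\rho)$ one has $E(q)=\|v_x\|_2^2-\frac1{16}\|q\|_6^6$. Hence
\begin{equation}\label{energy}
\|q_x\|_2\le\|v_x\|_2+\tfrac34\|q\|_6^3\le|E(q)|^{1/2}+\|q\|_6^3.
\end{equation}

The gauge transformation $w=q\exp(\frac i2\int_0^x\rho)$ turns \eqref{q} into the Dirichlet problem for $iw_t+w_{xx}+i|w|^2w_x=0$. We use the following local theory for it \cite{MHO}; see also \cite{EGT}. For $H^1_0$ data there is a unique solution in $C([-T,T];H^1_0)\cap L^4([-T,T];W^{1,\infty})$. The time $T$ and the $H^1$-norm of the solution are controlled by the $H^1$-norm of the data. The solution depends continuously on the data, conserves mass and energy, and stays in $C_tH^2$ if the data are in $H^2$.

The scaling $q\mapsto s^{-1/2}q(s^{-2}t,s^{-1}x)$ preserves \eqref{q} and the mass, and divides $\|q_x\|_2$ by $s$. Therefore
\begin{equation}\label{local}
\|q_x(t_0)\|_2\le N\quad\Longrightarrow\quad q\text{ exists and }\|q_x(t)\|_2\le CN\text{ for }|t-t_0|\le cN^{-2}.
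\end{equation}

Let $q$ be an $H^2$-solution and put $g(t)=q_x(t,0)$. A direct calculation gives
\[
\rho_t+(2p+\tfrac12\rho^2)_x=0,\qquad p_t+(2e-\tfrac12\rho_{xx})_x=0.
\]
So for smooth $\varphi$ which is bounded together with its derivatives,
\begin{align}
\frac d{dt}\int_0^\infty\varphi\rho&=\int_0^\infty\varphi'\,(2p+\tfrac12\rho^2),\label{mass}\\
\frac d{dt}\int_0^\infty\varphi p&=\varphi(0)|g|^2+\int_0^\infty(2\varphi'e-\tfrac12\varphi'''\rho).\label{mom}
\end{align}
In particular $\frac d{dt}P=|g|^2$.

Call a solution \emph{regular} if it is continuous in $H^2\cap H^1_0$ and $xq$ is locally bounded in $L^2$. Such a solution is continuous in $L^1$. Data in $C_c^\infty(\R^+)$ give regular solutions, by \eqref{mass} with truncations of $x^2$. By density and \eqref{local}, it suffices to prove the bound of Theorem \ref{thm:main} for regular solutions.

\subsection{The Jost function}
For $\Im z\ge0$ write $z=\lambda^2$, where $\lambda=\alpha+i\beta$ and $\alpha,\beta\ge0$. For $q\in L^2(\R^+)$ and $\Im z>0$, let $F=(F_1,F_2)$ be the solution of the Kaup--Newell system
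\begin{equation}\label{F}
F_1'=-2izF_1+\lambda qF_2,\qquad F_2'=-\lambda\bar qF_1,\qquad F(+\infty)=(0,1).
\end{equation}
This is equivalent to the Volterra equations
\[
F_1(x)=-\lambda\int_x^\infty e^{2iz(y-x)}qF_2\,dy,\qquad F_2(x)=1+\lambda\int_x^\infty\bar qF_1\,dy.
\]
Substituting the first into the second and iterating, we see that $F$ exists and is unique. It is analytic in $z$, it is $C^1$ in $q\in L^2$ locally uniformly in $z$, and
\begin{equation}\label{Fbound}
|F(x)|\le2\exp(M|z|/\Im z).
\end{equation}
We set
\[
b(z;q)=F_1(0),\qquad a(z;q)=F_2(0).
\]
The scaling above replaces $a(z)$ by $a(sz)$, and likewise for $b$. For $q\in L^1$ the same iteration converges on the real axis, and $a$ is jointly continuous on $\{\Im z\ge0\}\times L^1$. From \eqref{F},
\begin{equation}\label{real}
|a|^2+|b|^2=1\quad(z\ge0),\qquad|a|^2-|b|^2=1\quad(z\le0).
\end{equation}
For $\Im z>0$, put $f=e^{izx}F$. Integrating $(|f_1|^2-|f_2|^2)'$ gives
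\begin{equation}\label{J}
|a|^2-|b|^2=4\alpha\int_0^\infty\big(\beta|f|^2+\Re(q\bar f_1f_2)\big)dx.
\end{equation}
We use the quadrant $\mathcal Q=\{\Re z<0<\Im z\}$, the direction $\zeta=e^{3\pi i/4}$, and the sectors
\[
\Sigma_r=\{|z|\ge r,\ 3\pi/4\le\arg z<\pi\}.
\]
In $\mathcal Q$ we have $\beta^2\ge|z|/2$. So \eqref{J} shows that
\begin{equation}\label{large}
|a(z)|>|b(z)|\qquad\text{if }z\in\mathcal Q\text{ and }|z|>\tfrac12\|q\|_\infty^2.
\end{equation}

The next lemma is the $t$-part of the Lax pair at the boundary; compare \cite{Le}.

\begin{lem}\label{lem:time}
For a regular solution and $\Im z>0$,
\begin{equation}\label{ode}
\partial_tb=-4iz^2b+i\lambda ga,\qquad\partial_ta=i\lambda\bar gb.
\end{equation}
If $z\in\mathcal Q$ and $d=-\Im z^2>0$, then
\begin{equation}\label{damp}
\partial_t(|a|^2+|b|^2)\le-4d|b|^2+\frac{\beta^2}{d}|g|^2|a|^2.
\end{equation}
\end{lem}

\begin{proof}
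Equation \eqref{q} is equivalent to $U_t-V_x+[U,V]=0$, where
\[
U=\begin{pmatrix}-iz&\lambda q\\-\lambda\bar q&iz\end{pmatrix},\qquad
V=\begin{pmatrix}-2iz^2+iz\rho&\lambda(2zq+iq_x-\rho q)\\\lambda(-2z\bar q+i\bar q_x+\rho\bar q)&2iz^2-iz\rho\end{pmatrix}.
\]
Hence $Y=\partial_tF-(V-2iz^2)F$ solves the differential equations in \eqref{F}. It tends to $0$ as $x\to\infty$, so $Y=0$ by uniqueness. Evaluating at $x=0$ gives \eqref{ode}. Then
\[
\partial_t(|a|^2+|b|^2)=-8d|b|^2-4\beta\Re(g\bar ba),
\]
which implies \eqref{damp}.
\end{proof}

\subsection{The boundary flux controls the solution}
We measure the part of $q$ at frequencies near $r$ by
\[
\omega_r(q)^2=\int\min\Big(\frac{|\xi|}r,\frac r{|\xi|}\Big)^{1/2}|\hat q(\xi)|^2d\xi.
\]
Note that $\omega_r(q)\to0$ as $r\to\infty$, and that
\begin{equation}\label{average}
\int_0^\infty\omega_r(q)^2\frac{dr}r=4M(q).
\end{equation}

\begin{lem}\label{lem:gap}
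There is $\eta_0=\eta_0(M)>0$ such that the following holds if $\omega_r(q)\le\eta_0$.

\emph{(i)} $|a(z)|>|b(z)|$ for $z\in\Sigma_r$ with $|z|=r$.

\emph{(ii)} Let $L(\theta)$, $0\le\theta\le1$, be the continuous logarithm of $a(r\zeta;\theta q)$ with $L(0)=0$. Then
\[
\Big|L(1)+\frac i2\int_{|\xi|\le r}|\hat q|^2d\xi\Big|\le C\omega_r(q)^2.
\]
\end{lem}

\begin{proof}
By scaling, take $r=1$, and write $\omega=\omega_1(q)$. The Cauchy--Schwarz inequality gives $\int\langle\xi\rangle^{-1}|\hat q|\,d\xi\le C\omega$.

(i) We have $|f'|\le(1+|q|)|f|$ on $\R^+$. Thus
\[
\|f\|_\infty^2\le2\|f\|_2^2+2M^{1/2}\|f\|_\infty\|f\|_2,
\]
and so $\|f\|_\infty\le C\|f\|_2$, the norms being taken on $\R^+$. It follows that $h=\bar f_1f_2\mathbf 1_{\R^+}$ has $L^1$-norm and total variation at most $C\|f\|_2^2$. Hence $|\hat h(\xi)|\le C\langle\xi\rangle^{-1}\|f\|_2^2$, and $|\int qh|\le C\omega\|f\|_2^2$. As $\beta\ge2^{-1/2}$, the claim follows from \eqref{J}.

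(ii) Let $z=\zeta$ and $Th(x)=-\int_x^\infty e^{2iz(y-x)}h(y)\,dy$. The operator $T$ maps $L^2$ boundedly into $L^2\cap C_0$. Its symbol is $-i/(2z+\xi)$, so $\|Tq\|_\infty\le C\omega$. For small $\omega$, the contraction principle gives a solution of
\[
n=zTq+T(\bar qn^2),\qquad\|n\|_\infty\le C\omega,
\]
and $\|n-zTq\|_2\le C\omega^2$. This function solves the Riccati equation
\begin{equation}\label{ric}
n'=-2izn+zq+\bar qn^2.
\end{equation}
Therefore $F=(n/\lambda,1)\exp(\int_x^\infty\bar qn)$. The same construction applies to $\theta q$, continuously in $\theta$. Hence
\[
L(1)=\int\bar qn\,dx=\int\frac{-iz}{2z+\xi}|\hat q|^2d\xi+O(\omega^2).
\]
The multiplier is $-\frac i2+O(|\xi|)$ for $|\xi|\le1$, and $O(|\xi|^{-1})$ for $|\xi|>1$.
\end{proof}

\begin{lem}\label{lem:count}
Let $q\in H^1_0\cap L^1$ and $\omega_r(q)\le\eta_0$. Suppose that $a$ has no zeros in $\Sigma_r$, and that
\[
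|a(r'\zeta)-e^{-iM(q)/2}|\le\varepsilon\le\tfrac12\qquad\text{for all }r'\ge r.
\]
Then $\int_{|\xi|>r}|\hat q|^2d\xi\le C(\varepsilon+\omega_r(q)^2)$.
\end{lem}

\begin{proof}
Take $r'>r$ with $\omega_{r'}(q)\le\eta_0$, and let
\begin{equation}\label{D}
D=\{r\le|z|\le r',\ 3\pi/4\le\arg z\le\pi\}.
\end{equation}
Let $\Gamma$ be the union of the two arcs of $\partial D$ and its side on the negative axis. By \eqref{real} and Lemma \ref{lem:gap}(i), $a(z;\theta q)\ne0$ on the simply connected set $\Gamma\times[0,1]$. So it has a continuous logarithm $L(z,\theta)$ there, with $L(z,0)=0$.

Since $a(\cdot;q)$ has no zeros in $D$, the logarithm $L(\cdot,1)$ extends continuously to $D$. Following it along the remaining side of $D$, we get $|L(r\zeta,1)-L(r'\zeta,1)|\le C\varepsilon$. Now apply Lemma \ref{lem:gap}(ii) at both points and let $r'\to\infty$.
\end{proof}

The following lemma is the substitute for the conservation of $a$. It holds uniformly up to the negative axis and on time intervals of any length.

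\begin{lem}\label{lem:nozero}
Let $q$ be a regular solution on $[t_1,t_2]$, and let $G=\int_{t_1}^{t_2}|g|^2dt$. Suppose that $z\in\Sigma_r$ for some $r>G$, and that $|a(z)|>|b(z)|$ at time $t_1$. Then $a(z;q(t))\neq0$ for all $t\in[t_1,t_2]$.
\end{lem}

\begin{proof}
Let $\psi=e^{2iz^2t}(b,a)$ and $d=-\Im z^2$. In the sector,
\[
d=4\alpha\beta|\Re z|\ge2\alpha|\lambda|^3.
\]
By \eqref{ode},
\begin{align}
\partial_t(|\psi_2|^2-|\psi_1|^2)&=4d|\psi|^2+4\alpha\Im(g\bar\psi_1\psi_2),\label{n1}\\
\partial_t|\psi_2|^2&\ge-2|\lambda||g||\psi_1||\psi_2|.\label{n2}
\end{align}
Suppose that $\psi_2(t_*)=0$. Take norms over $[t_1,t_*]$, and set $I=\|g\psi_1\psi_2\|_1$. The quantity $|\psi_2|^2-|\psi_1|^2$ is positive at $t_1$ and nonpositive at $t_*$. So \eqref{n1} gives $d\|\psi\|_2^2<\alpha I$.

On the other hand, integrating \eqref{n2} from $t$ to $t_*$ gives $\|\psi_2\|_\infty^2\le2|\lambda|I$. Thus
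\[
I\le G^{1/2}\|\psi\|_2(2|\lambda|I)^{1/2},\qquad\text{that is,}\qquad I\le2|\lambda|G\|\psi\|_2^2.
\]
Hence $2\alpha|\lambda|^3\le d<2\alpha|\lambda|G$. This contradicts $|z|>G$.
\end{proof}

\begin{prop}\label{prop:flux}
Let $q$ be a regular solution on $[t_1,t_2]$. Let $N_j=\|q_x(t_j)\|_2$ and $G=\int_{t_1}^{t_2}|g|^2dt$. Then
\[
\max(N_1,N_2)\le C\big(\min(N_1,N_2)+G\big).
\]
\end{prop}

\begin{proof}
We may assume $q\ne0$. Let $N=\min(N_1,N_2)$. Let $t_*$ be one endpoint, chosen so that $N$ is attained at the other. Set $R=K(N+G)$, with $K=K(M)$ large.

Consider first $z=r\zeta$ with $r\ge R$. Here $d=r^2$, and $|a|+|b|\le C$ by \eqref{Fbound}. Integrating \eqref{damp} gives $r^2\int|b|^2dt\le C$. By \eqref{ode}, $a(r\zeta)$ therefore varies by at most $C(G/r)^{1/2}$ on $[t_1,t_2]$. At the endpoint where $N$ is attained, H\"older's inequality gives
\[
\omega_r^2+\int_{|\xi|>r}|\hat q|^2\le2\int\Big(\frac{|\xi|}r\Big)^{1/2}|\hat q|^2\le C\Big(\frac Nr\Big)^{1/2}.
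\]
Using Lemma \ref{lem:gap}(ii) at that endpoint, we conclude that
\begin{equation}\label{ray}
|a(r\zeta;q(t))-e^{-iM(q)/2}|\le CK^{-1/2}\le\tfrac12\qquad(r\ge R,\ t_1\le t\le t_2).
\end{equation}

Next fix a small $\eta=\eta(M)\le\eta_0$. By \eqref{average}, there is $r\in[R,Re^{4M/\eta^2}]$ with $\omega_r(q(t_*))\le\eta$. We claim that $a(\cdot;q(t_*))$ has no zeros in $\Sigma_r$.

If $t_*=t_2$, then $R>\frac12\|q(t_1)\|_\infty^2$. The claim follows from \eqref{large} at time $t_1$ and Lemma \ref{lem:nozero}.

If $t_*=t_1$, take $D$ as in \eqref{D} with any $r'>r+\sup_t\|q(t)\|_\infty^2$. At no time does $a$ vanish on $\partial D$. On the straight sides this follows from \eqref{real} and \eqref{ray}, and on the outer arc from \eqref{large}. On the inner arc it follows from Lemma \ref{lem:gap}(i) at time $t_1$ and Lemma \ref{lem:nozero}. So the number of zeros in $D$ does not depend on $t$. At time $t_2$ it is zero by \eqref{large}, since $R>\frac12\|q(t_2)\|_\infty^2$. This proves the claim.

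Let $q^\sharp$ be the part of $q(t_*)$ with frequencies $|\xi|>r$. By Lemma \ref{lem:count},
\[
\|q^\sharp\|_2^2\le C(K^{-1/2}+\eta^2)\le\tfrac18,
\]
once $K$ and $\eta$ are suitably chosen. Applying the Gagliardo--Nirenberg inequality to $q^\sharp$ and to $q(t_*)-q^\sharp$, we get
\[
\|q(t_*)\|_6^3\le4M^{3/2}r+\tfrac12\|q_x(t_*)\|_2.
\]
Since $|E|\le CN^2$, \eqref{energy} gives $\|q_x(t_*)\|_2\le C(N+r)\le C(N+G)$.
\end{proof}

\subsection{There are slow stages}
Let $q\neq0$ be a regular solution on its maximal forward interval. By scaling, assume $\|q_x(0)\|_2=1$. Set
\[
G(t)=\int_0^t|g|^2dt'=P(q(t))-P(q(0)).
\]
By Proposition \ref{prop:flux} and \eqref{pe},
\begin{equation}\label{NG}
\|q_x(t)\|_2\le C(1+G(t)),\qquad G(t)\le C(1+\|q_x(t)\|_2).
\end{equation}
It remains to prove that $G\le C$.

By \eqref{NG} and \eqref{local}, there are $B\ge2$ and $c_1>0$, depending only on $M$, such that $G$ needs time at least $c_1s^{-2}$ to grow from $s\ge1$ to $Bs$. Let $s_k=B^k$, and let $t_k$ be the first time at which $G=s_k$. If $t_{k+1}$ exists, we call $[t_k,t_{k+1}]$ \emph{stage $k$}. Its rescaled length is
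\[
\tau_k=s_k^2(t_{k+1}-t_k)\ge c_1.
\]
On stage $k$ we have $s_k\le G\le Bs_k$ and $\|q_x\|_2\le Cs_k$. Since $|P(q(0))|+|E|\le C$, we can fix $k_0=k_0(M)$ such that
\begin{equation}\label{k0}
P(q(t))\ge\tfrac12G(t),\qquad|E|\le\frac{s_k^2}{8M}\qquad(k\ge k_0,\ t\ge t_k).
\end{equation}

\begin{lem}\label{lem:slow}
For every $R\ge1$ there is $n=n(M,R)$ such that any $n$ consecutive stages with indices $k\ge k_0$ include one with $\tau_k>R$.
\end{lem}

\begin{proof}
Suppose that $\tau_k\le R$ for $k'\le k<k'+n$, where $k'\ge k_0$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Set
\[
\ell_k=A/s_k,\qquad\varphi_k(x)=\chi(x/\ell_k).
\]
The large constant $A$ and a large integer $h$ will be chosen below.

Let $k\ge k'+h$, and let $t$ belong to stage $k+i$, where $k\le k+i<k'+n$. Integrate \eqref{mom} with the weight $1-\varphi_k$ from $t_{k-h}$ to $t$. There is no boundary term, so \eqref{pe} gives
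\begin{align*}
\Big|\int(1-\varphi_k)p(t)\Big|&\le Cs_{k-h}+C\sum_{j=k-h}^{k+i}\frac R{s_j^2}\Big(\frac{s_j^2}{\ell_k}+\frac1{\ell_k^3}\Big)\\
&\le Cs_k\Big(B^{-h}+\frac{R(h+i+1)}A+\frac{RB^{2h}}{A^3}\Big).
\end{align*}
We have $G(t)\ge(i+1)s_k$. Choosing first $h=h(M)$ and then $A=A(M,R)$, we make the right side at most $\frac14G(t)$. By \eqref{k0},
\begin{equation}\label{out}
\int\varphi_k\,(2p+\tfrac12\rho^2)\ge\tfrac12G(t)\qquad(t_k\le t\le t_{k'+n}).
\end{equation}

Now let $w_k(x)=\int_x^\infty\varphi_k\big/\int_0^\infty\varphi_k$. This function is supported in $[0,\ell_k]$, and $\max(0,1-2x/\ell_k)\le w_k\le1$. By \eqref{mass} and \eqref{out},
\[
\frac d{dt}\int w_k\rho\le-\frac{G(t)}{2\ell_k}\qquad(t_k\le t\le t_{k'+n}).
\]
So $\int w_k\rho$ is nonincreasing on this interval, and during stage $k$ it drops by at least $c_1/(2A)$. Put $m_k=\int_0^{\ell_k}\rho(t_k,x)\,dx$. For $l\ge1$ with $k+l\le k'+n$, we obtain
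\[
(1-2B^{-l})\,m_{k+l}\le\int w_k\rho(t_{k+l})\le m_k-\frac{c_1}{2A}.
\]
Fix $l$ with $2MB^{-l}\le c_1/(4A)$. Then $m_{k+l}\le m_k-c_1/(4A)$. Since $0\le m_k\le M$, this is impossible if $n\ge h+l(1+4AM/c_1)$.
\end{proof}

\subsection{A slow stage emits a soliton}
Zeros of $a$ in $\mathcal Q$ correspond to solitons moving to the right.

\begin{lem}\label{lem:trace}
Let $q\in H^1_0$.

\emph{(i)} The function $a$ has at most $M/(2\pi)$ zeros in $\mathcal Q$.

\emph{(ii)} If $P(q)>0$ and $P(q)^2/M>E(q)$, then $a$ has a zero $z\in\mathcal Q$ with
\[
|z|\le\tfrac12\|q\|_\infty^2,\qquad-\Im z^2\ge\frac\pi{4M}\Big(\frac{P(q)^2}M-E(q)\Big).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:gap}, $a\not\equiv0$. Approximate $q$ in $H^1$ by $C_c^\infty(\R^+)$ functions of the same mass. The corresponding functions $a$ converge locally uniformly. So, using Hurwitz's theorem for (i), we may assume that $q\in C_c^\infty(\R^+)$. Then $a$ is entire. We recall the derivation of the trace formulas (see \cite{KN,BP1}) in our normalization.

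The formal solution $\sum n_jz^{-j}$ of \eqref{ric} is given by
\[
n_0=-\tfrac i2q,\qquad n_{j+1}=\tfrac i2\Big(n_j'-\bar q\sum_{k+l=j}n_kn_l\Big).
\]
Computing $\int\bar qn_j$ for $j=0,1,2$ gives the standard expansion, uniform as $z\to\infty$ in $\Im z\ge0$,
\begin{equation}\label{asym}
a(z)=\exp\Big(-\frac{iM(q)}2+\frac{iP(q)}{4z}-\frac{iE(q)}{8z^2}+O(|z|^{-3})\Big).
\end{equation}
Moreover $b$ decays rapidly. Hence $a$ has finitely many zeros $z_j$ in the open upper half-plane, listed with multiplicity, and
\begin{equation}\label{factor}
a(z)=e^{-iM(q)/2}\prod_j\frac{z-z_j}{z-\bar z_j}\,\exp\Big(\frac1{\pi i}\int_\R\frac{\log|a(y)|}{y-z}\,dy\Big).
\end{equation}
By \eqref{real}, $d\nu=-\frac2\pi y^{-1}\log|a(y)|\,dy$ is a nonnegative measure. Comparing \eqref{asym} with \eqref{factor}, we find
\begin{equation}\label{trace}
P(q)=-8\sum_j\Im z_j-2\int y\,d\nu,\qquad E(q)=8\sum_j\Im z_j^2+4\int y^2d\nu.
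\end{equation}

For $0\le\theta\le1$, the function $a(\cdot;\theta q)$ has no zeros on $(-\infty,0]$. It equals $1$ at $0$ and tends to $e^{-i\theta^2M(q)/2}$ at $-\infty$, uniformly in $\theta$. By continuity in $\theta$, the argument of $a(\cdot;q)$ changes by $-M(q)/2$ from $0$ to $-\infty$. Computing this change from \eqref{factor} gives
\[
M(q)=4\sum_j\arg z_j+\nu(\R).
\]
This proves (i), and shows that $\nu(\R)\le M$.

If $P(q)>0$, then \eqref{trace} and the Cauchy--Schwarz inequality give $P(q)^2\le4M\int y^2d\nu$. Hence
\[
8\sum_j\Im z_j^2\le E(q)-P(q)^2/M.
\]
Only the zeros in $\mathcal Q$ give negative terms, and there are at most $M/(2\pi)$ of them. Together with \eqref{large}, this proves (ii).
\end{proof}

\begin{lem}\label{lem:frozen}
There is a compact set $\mathcal K\subset\mathcal Q$, depending only on $M$, with the following property. For every $K\ge1$ there is $R=R(M,K)\ge1$ such that, if
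\[
k\ge k_0,\qquad\tau_k\ge R,\qquad t\ge t_{k+1},\qquad G(t)\le Ks_k,
\]
then $a(\cdot;q(t))$ has a zero in $s_k\mathcal K$.
\end{lem}

\begin{proof}
Rescale so that $s_k=1$. Then the stage has length $\tau_k$, and $\int|g|^2\le B$ on it. By \eqref{k0}, throughout the stage
\[
P\ge\tfrac12,\qquad P^2/M-E\ge\frac1{8M},\qquad\|q\|_\infty\le C.
\]
By Lemma \ref{lem:trace}(ii), at each time of the stage $a$ has a zero in a fixed compact set
\[
\mathcal K_0=\{\Im z>0,\ |z|\le C,\ -\Im z^2\ge c\}\subset\mathcal Q.
\]
Let $\mathcal K$ be a compact neighborhood of $\mathcal K_0$ in $\mathcal Q$.

Take $R=n^2$, with $n$ a large integer. The stage contains an interval $[t',t'']$ of length at least $n$ on which $\int|g|^2\le B/n$. Let $z_0\in\mathcal K_0$ be a zero of $a$ at time $t'$. We follow $a$ and $b$ at this fixed point $z_0$. They are bounded by $C$, by \eqref{Fbound}.

By \eqref{damp}, $\int_{t'}^{t''}|b|^2\le C$. Since $a$ vanishes at time $t'$, the second equation of \eqref{ode} gives $|a|\le Cn^{-1/2}$ on $[t',t'']$. The first equation is damped at rate $4d\ge c$. So at time $t''$,
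\[
|b|\le Ce^{-cn}+Cn^{-1}.
\]
Finally, \eqref{damp} and Gronwall's inequality on $[t'',t]$ give
\begin{equation}\label{small}
|a(z_0;q(t))|\le Cn^{-1/2}e^{CK}.
\end{equation}

By \eqref{NG}, $\|q_x(t)\|_2\le CK$. Consider the functions $a(\cdot;\tilde q)$ for all $\tilde q\in H^1_0$ with $M(\tilde q)\le M$ and $\|\tilde q_x\|_2\le CK$. By \eqref{Fbound}, they form a normal family in the upper half-plane. By Lemma \ref{lem:gap}(ii), they all satisfy $|a(r\zeta)|\ge\frac12$ for one large $r=r(M,K)$. So no limit of them vanishes identically.

By Hurwitz's theorem, there is then $\varepsilon(M,K)>0$ such that every member of the family with $\min_{\mathcal K_0}|a|\le\varepsilon(M,K)$ has a zero in $\mathcal K$. In view of \eqref{small}, it suffices to take $n$ large in terms of $M$ and $K$.
\end{proof}

\subsection{End of the proof}
Let $J$ be the least integer greater than $M/(2\pi)$. Fix an integer $l_0\ge1$ such that $B^l\mathcal K\cap\mathcal K=\emptyset$ for all $l\ge l_0$. Set $D_J=1$. For $j=J,J-1,\dots,1$ define
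\[
R_j=R(M,B^{D_j}),\qquad n_j=n(M,R_j),\qquad D_{j-1}=D_j+l_0+n_j,
\]
using Lemmas \ref{lem:frozen} and \ref{lem:slow}. All these numbers depend only on $M$.

Suppose that $G$ reaches the value $B^{k_0+D_0}$. By Lemma \ref{lem:slow}, we can choose successively
\[
k_1\in[k_0,k_0+n_1),\qquad k_j\in[k_{j-1}+l_0,\,k_{j-1}+l_0+n_j)\quad(2\le j\le J),
\]
with $\tau_{k_j}>R_j$. Then $k_J+1-k_j\le D_j$ for each $j$. At time $t=t_{k_J+1}$ we therefore have $G(t)\le B^{D_j}s_{k_j}$ for each $j$.

By Lemma \ref{lem:frozen}, $a(\cdot;q(t))$ has a zero in each of the $J$ disjoint sets $s_{k_j}\mathcal K\subset\mathcal Q$. This contradicts Lemma \ref{lem:trace}(i). Hence $G(t)<B^{k_0+D_0}$ on the whole forward lifespan. By \eqref{NG}, $\|q_x(t)\|_2\le C$, and by \eqref{local} the solution is global. Theorem \ref{thm:main} follows. \qed

\section{The proof of Theorem \ref{thm:second}}

Fix $0\le t<T_+$, and consider $q$ on $[-t,0]$. Approximate $q(-t)$ in $H^1$ by $C_c^\infty(\R^+)$ functions of the same mass. By Theorem \ref{thm:main}, the corresponding regular solutions exist on $[-t,0]$, and they converge to $q$ in $C([-t,0];H^1)$. Their boundary fluxes $\int_{-t}^0|g|^2$ converge to
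\[
P(q(0))-P(q(-t))=P_D(u(t))-P_D(u_0).
\]
So the first inequality of Theorem \ref{thm:second} follows from Proposition \ref{prop:flux}. Theorem \ref{thm:main}, applied from time $t$, gives $\|\partial_xu_0\|_2\le C\|u_x(t)\|_2$. Together with \eqref{pe}, this proves the second inequality.

Suppose that $T_+<\infty$. Then $\|u_x(t)\|_2\to\infty$ as $t\to T_+$, by \eqref{local}. The first inequality shows that $P_D(u(t))\to\infty$. Finally, let $\varphi(x)=\chi(x/\epsilon)$. Integrating \eqref{mom} and passing to the limit as above, we obtain
\[
P_D(u(t))-P_D(u_0)=\Big[\int\varphi p\,dx\Big]_{-t}^{0}-\int_{-t}^0\!\int\big(2\varphi'e-\tfrac12\varphi'''\rho\big)\,dx\,dt'.
\]
If $\|u_x(t)\|_{L^2(0,\epsilon)}$ were bounded on $[0,T_+)$, the right side would be bounded. This is a contradiction. \qed

\end{document}
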